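\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\bf C}}
\def\P{{\bf P}}
\def\O{{\cal O}}
\def\H{{\cal H}}
\def\D{{\cal D}}
\def\U{{\cal U}}
\def\V{{\cal V}}
\def\X{{\cal X}}
\def\Y{{\cal Y}}
\def\bb{{\mathfrak b}}
\def\Def{{\rm Def}}
\def\Sym{{\rm Sym}}
\newcommand{\head}[1]{\vspace{2mm}\noindent{\bf #1: }}
\newcommand{\done}{\hfill$\Box$\vspace{2mm}}

\begin{document}

\begin{center}
{\LARGE Deformation Spaces of $K$-Equivalent Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction}

A $K$-equivalence is a birational map between smooth projective varieties whose canonical divisors agree on a common resolution. Flops are the basic examples, and every birational map between smooth minimal models is another. The two varieties need not be homotopy equivalent, yet many of their invariants coincide. In \cite{W}, C.-L. Wang made a list of conjectures about how far this goes. One of them predicts that {\em $K$-equivalent manifolds have isomorphic local moduli spaces.}

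This article proves Wang's conjecture, in every dimension, for the $K$-equivalences that are {\it simple in codimension two}. This means that at the generic point of each codimension two component of the indeterminacy locus, one blow-up resolves the map, and that the same holds for the inverse. Nothing is assumed at any other point. Our main result is that the two deformation functors are then canonically isomorphic. Hence the Kuranishi spaces are isomorphic, nilpotents included (Theorem 4.1.1). We do not prove the conjecture for arbitrary $K$-equivalences. Section 6 explains what is missing.

We now describe the earlier work. Batyrev and Wang proved the equality of Betti numbers by $p$-adic integration, and Kontsevich proved the equality of Hodge numbers by motivic integration (see \cite{W}). Satriano and Sundbo \cite{SS} extended this to integral cohomology. These methods do not detect obstructions to deformation. In dimension three the conjecture is known, because a $K$-equivalence is a composite of flops \cite{Kaw,W} and Koll\'ar and Mori \cite{KM} showed that flops can be performed in families. For hyperk\"ahler manifolds it follows from the work of Huybrechts \cite{Hu}. The $K$-equivalences given globally by one smooth blow-up and one smooth blow-down are called {\it simple}; they were studied by Li \cite{Li} and Kanemitsu \cite{Kan}. Our result differs from these in two respects. (i) It covers all simple K-equivalences, and it also allows the exceptional loci to be singular, reducible and of mixed dimension. (ii) It needs no common contraction, no factorization into flops and no positivity of the canonical class.

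Several standard ideas enter the proof. We use Horikawa's argument for deforming the source of a map \cite{Ho}, the blowing down of deformations as in Wahl \cite{Wa}, and the differentiation of an ideal from the theory of maximal contact of Hironaka and Giraud.

\section{Recollections on $K$-Equivalence and Deformation}

This section fixes notation and reduces the problem to the generic points of codimension two. We work over $\C$. Throughout, $X$ and $Y$ are smooth connected projective varieties of dimension $n$.

\head{Definition 2.1}{\it A birational map $\phi:X\dashrightarrow Y$ is a $K$-equivalence if every prime divisor over $X$ has the same discrepancy over $X$ and over $Y$. Equivalently, $K_{W/X}=K_{W/Y}$ on a common resolution $W$.}

\vspace{2mm}

Let $Z_X\subset X$ and $Z_Y\subset Y$ be the indeterminacy loci of $\phi$ and $\phi^{-1}$. Both have codimension at least two.

\head{Lemma 2.2}{\it Let $\phi$ be a $K$-equivalence.
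\begin{enumerate}
\item $\phi$ is an isomorphism from $X\setminus Z_X$ onto $Y\setminus Z_Y$.
\item The codimension two components $R$ of $Z_X$ are in bijection with the codimension two components $S$ of $Z_Y$. Here $R$ corresponds to $S$ when the blow-ups of their generic points extract the same divisor.
\end{enumerate}}

\noindent{\bf Proof:} The Jacobian of $\phi$ vanishes along a prime divisor of $X\setminus Z_X$ to an order equal to its discrepancy over $Y$, which is zero. So $\phi$ is \'etale on $X\setminus Z_X$, and it is an open immersion by Zariski's main theorem. The same holds for $\phi^{-1}$, which gives (1).

A divisor whose center on a smooth variety has codimension $r$ has discrepancy at least $r-1$. Equality holds only for the divisor extracted by blowing up the center. The divisor extracted from $R$ has discrepancy one, so it is also extracted from a codimension two subvariety $S\subset Y$. By (1), $S$ lies in $Z_Y$. The argument is symmetric in $X$ and $Y$, which gives (2). \done

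We write $U$ for the common open set, and call $R$ and $S$ {\it partners}.

\head{Definition 2.3}{\it A $K$-equivalence $\phi$ is simple in codimension two if both $\phi$ and $\phi^{-1}$ have the following property. Over a neighborhood of the generic point of each codimension two component of the indeterminacy locus, the map becomes a morphism after that component is blown up.}

\vspace{2mm}

For a smooth variety $M$, let $\Def_M$ be the functor of isomorphism classes of deformations of $M$ over local Artinian $\C$-algebras with residue field $\C$. We refer to \cite{Se} for its obstruction theory. Let $j:U\to Y$ be the inclusion. A deformation $\Y$ of $Y$ is locally trivial, so Hartogs' theorem gives
$$\O_\Y=j_*(\O_\Y|_U). \leqno(2.1)$$
Thus restriction makes $\Def_Y$ a subfunctor of $\Def_U$, and likewise for $\Def_X$. Our aim is to show that these two subfunctors are equal. The obstruction lies in the local cohomology sheaf $\H^2_{Z_Y}(T_Y)=R^1j_*T_U$.

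\head{Lemma 2.4}{\it
\begin{enumerate}
\item Let $A\to A'$ be a surjection with one-dimensional kernel. Let $\U$ be a deformation of $U$ over $A$ whose reduction to $A'$ extends to a deformation $\Y'$ of $Y$. There is a section $o\in H^0(Y,\H^2_{Z_Y}(T_Y))$ such that, for every open $V\subset Y$, the deformation $\U|_{V\cap U}$ extends to $V$ if and only if $o|_V=0$.
\item The support $B$ of any global section of $\H^2_{Z_Y}(T_Y)$ is a union of codimension two components of $Z_Y$. The section lies in the subsheaf $\H^2_B(T_Y)$.
\end{enumerate}}

\noindent{\bf Proof:} For affine $V$, the deformation $\Y'|_V$ has a lifting $\V$ to $A$, unique up to isomorphism. Over $V\cap U$ the liftings $\U$ and $\V$ differ by an element of
$$H^1(V\cap U,T_U)=H^0(V,R^1j_*T_U).$$
These elements are compatible with restriction, so they define a global section $o$. Where $o$ vanishes, $j_*\O_\U$ is locally isomorphic to $\O_\V$ by (2.1), and it is the required extension. Conversely, an extension of $\U$ reduces to $\Y'$ by (2.1). It can therefore be used as $\V$, and $o$ vanishes. This proves (1).

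The Cousin complex of $T_Y$ is a flasque resolution \cite[Ch.~IV]{Ha}. So for every closed $Z\subset Y$ of codimension at least two,
$$\H^2_Z(T_Y)=\ker\Big(\bigoplus_{\eta\in Z,\ {\rm codim}\,\eta=2}H^2_\eta(T_Y)\longrightarrow\bigoplus_{\xi\in Z,\ {\rm codim}\,\xi=3}H^3_\xi(T_Y)\Big).$$
Here each summand is a constant sheaf on the closure of its point. This proves (2). \done

\section{Exceptional Components of Codimension Two}

In this section $\phi$ is simple in codimension two, and $R,S$ are partners. Choose an affine open set $X^\circ$ meeting $R$ such that $R^\circ=Z_X\cap X^\circ$ is smooth and contained in $R$. Let $\pi:\widetilde X\to X^\circ$ be the blow-up of $R^\circ$, with exceptional divisor $E$. After shrinking $X^\circ$, the map
$$q=\phi\circ\pi:\widetilde X\longrightarrow Y$$
is a morphism. For $x\in R^\circ$ put $m_x=\pi^{-1}(x)\cong\P^1$. We record three facts.

\begin{enumerate}
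\item $q^{-1}(Z_Y)=E$, and $q(E)$ is dense in $S$. This follows from Lemma 2.2.
\item The Jacobian divisor of $q$ is $E$, with multiplicity one. This follows from Definition 2.1. In particular $q^*K_Y\cdot m_x=0$.
\item No curve $m_x$ is contracted by $q$. Indeed, the $m_x$ all have the same degree on an ample class of $Y$. If this degree were zero, $q$ would factor through $\pi$, and $\phi$ would be defined along $R^\circ$.
\end{enumerate}

So a dense subset of $S$ is covered by the complete rational curves $q(m_x)$. These curves may meet other components of $Z_Y$, about which we have assumed nothing. The next two subsections control what happens at such points.

\subsection{Local normal form}

\head{Lemma 3.1.1}{\it For every $e\in E$ there are analytic coordinates $(u,\lambda,w)$ centered at $e$ and $(u,v,w)$ centered at $q(e)$, with $w=(w_1,\dots,w_{n-2})$, such that
$$q(u,\lambda,w)=(u,u\lambda,w),\qquad E=\{u=0\}. \leqno(3.1.1)$$
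The germ $S_e=\{u=v=0\}$ is an analytic branch of $S$.}

\head{Proof}The determinant of $dq$ vanishes to order one at each point of $E$, so $dq$ has rank $n-1$ there. Hence $q|_E$ has rank at least $n-2$ everywhere. It has rank at most $n-2$ because $q(E)\subset S$. By the constant rank theorem, $q$ maps the germ of $E$ at $e$ onto a smooth germ $S_e\subset S$ of dimension $n-2$.

Choose coordinates at $q(e)$ with $S_e=\{u=v=0\}$. The functions $q^*u$ and $q^*v$ vanish on $E$. Since $dq$ has rank $n-1$, one of them, say $q^*u$, has nonzero differential at $e$. It is then a local equation of $E$, and $\lambda=q^*v/q^*u$ is holomorphic. After subtracting a multiple of $u$ from $v$, we have $\lambda(e)=0$. Now
$$q^*(du\wedge dv\wedge dw_1\wedge\dots\wedge dw_{n-2})=u\,du\wedge d\lambda\wedge dw_1\wedge\dots\wedge dw_{n-2}.$$
The divisor of the left side is $E$, so $(u,\lambda,w)$ are coordinates at $e$. \done

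\subsection{Multiplicity of the base ideal}

Fix an embedding $X\subset\P^M$. Locally on $Y$ we can write $\phi^{-1}=[f_0:\dots:f_M]$, where the $f_i$ have no common factor. They generate an ideal sheaf $\bb\subset\O_Y$ with zero set $Z_Y$. Let $\nu(S)\ge1$ be the order of vanishing of $\bb$ at a general point of $S$. For an integer $\nu$ consider the closed set
$$\Sigma_\nu=\{y\in Y\mid {\rm ord}_y\,\bb\ge\nu\}.$$
It contains every codimension two component $S'$ of $Z_Y$ with $\nu(S')\ge\nu$.

\head{Lemma 3.2.1}{\it Let $\nu=\nu(S)$. Near every point of $q(E)$, the set $\Sigma_\nu$ coincides with $S$ and is smooth.}

\head{Proof}Let $e\in E$ and $y=q(e)$, and use the coordinates (3.1.1). The $f_i$ vanish to order at least $\nu$ along $S_e$, so they lie in $(u,v)^\nu$. Hence the part of degree $\nu$ in the Taylor series of $f_i$ at $y$ is a binary form $F_i(u,v)$. Moreover,
$$q^*f_i=u^\nu g_i,\qquad g_i(0,\lambda,0)=F_i(1,\lambda).$$

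The map $[q^*f_0:\dots:q^*f_M]$ extends to the morphism $\pi$, so the $q^*f_i$ generate a principal ideal. This ideal vanishes only on $E$. Its order along $E$ is $\nu$, because $E$ is the divisor extracted by blowing up $S$. So the $g_i$ have no common zero, and $\pi=[g_0:\dots:g_M]$ near $e$.

The curve $\{u=w=0\}$ is contracted by $q$. It cannot lie in a fiber $m_x$, since $q$ is finite on $m_x$. So $\pi$ is not constant on it. Therefore the $F_i$ are not all multiples of one form.

It follows that the partial derivatives of order $\nu-1$ of the $F_i$ span $\C u\oplus\C v$. Otherwise they would all be killed by a nonzero constant vector field $\partial$ in the $(u,v)$-plane. Then $\partial F_i=0$ for all $i$, and every $F_i$ would be a multiple of the $\nu$-th power of one linear form.

Now take the partial derivatives of order $\nu-1$ of the $f_i$ with respect to $u$ and $v$. They lie in $(u,v)$ and agree with those of the $F_i$ modulo ${\mathfrak m}_y\cdot(u,v)$. By Nakayama's lemma they generate $(u,v)$. They also vanish on $\Sigma_\nu$. So near $y$ we have $\Sigma_\nu\subset S_e\subset S\subset\Sigma_\nu$. \done

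In particular, $q(E)$ lies in the smooth locus of $S$. Let $N$ be the normal bundle of this locus, and let $\P(N)$ be the bundle of lines in $N$. The differential of $q$ defines a morphism
$$\iota:E\longrightarrow\P(N).$$
It is \'etale by (3.1.1) and birational by Lemma 2.2. Hence it is an open immersion.

\subsection{The two rulings}

By (3.1.1) there are exact sequences of vector bundles on $E$,
$$0\to L\to T_E\to q^*T_S\to0,\qquad 0\to\O_E(E)\to q^*N\to Q\to0. \leqno(3.3.1)$$
Here $L$ and $Q$ are line bundles, and $Q$ is also the cokernel of $dq$ on $\widetilde X$:
$$0\to T_{\widetilde X}\to q^*T_Y\to Q\to0. \leqno(3.3.2)$$
On a fiber $m=m_x$ we have $T_E|_m\cong\O(2)\oplus(T_xR\otimes\O)$. Since $q$ does not contract $m$, the projection
$$d\pi:L|_m\longrightarrow T_xR\otimes\O \leqno(3.3.3)$$
is not zero. So $c=-\deg L|_m$ is nonnegative. Using $q^*K_Y\cdot m=0$ and $E\cdot m=-1$, we obtain
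$$\deg q^*T_S|_m=2+c,\qquad \deg q^*N|_m=-2-c,\qquad \deg Q|_m=-1-c. \leqno(3.3.4)$$

On a dense open subset of $E$, the tangent lines to the fibers of $\pi:E\to R$ and of $q:E\to S$ span a distribution $\D$ of rank two.

\head{Definition 3.3.1}{\it The partners $R$ and $S$ are called involutive if $\D$ is closed under the Lie bracket.}

\vspace{2mm}

This condition depends only on the two fibrations at the generic point of $E$. So it does not change when $\phi$ is replaced by $\phi^{-1}$.

The map (3.3.3) defines a morphism $\tau_x:m_x\to\P(T_xR)$. We claim that $\D$ is involutive if and only if $\tau_x$ is constant for general $x$. Take local coordinates $(s,z)$ on $E$ with $\pi(s,z)=z$. Let $\xi=a\,\partial_s+\sum b_i\,\partial_{z_i}$ generate $L$. Then $[\partial_s,\xi]$ lies in $\D$ exactly when $\partial_sb$ is proportional to $b$, which proves the claim.

\head{Proposition 3.3.2}{\it
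\begin{enumerate}
\item If $S$ is involutive, then $c=0$. So $Q$ has degree $-1$ on each $m_x$.
\item If $S$ is not involutive, then for general $x$ and every $k\ge0$,
$$H^0\big(m_x,\ q^*(T_Y\otimes\det N\otimes\Sym^kN)\big)=0.$$
\end{enumerate}}

\noindent{\bf Proof:} (1) The constant values of the $\tau_x$ form a line field on a dense open subset of $R$. The fibers of $q|_E$ are irreducible, since $\iota$ is an open immersion, and $\pi$ maps the general one to an integral curve of this line field.

Fix a general $x$. By uniqueness of integral curves, the fibers of $q|_E$ through the general points of $m_x$ all project into one irreducible curve $C\subset R^\circ$. So the irreducible surface $\pi^{-1}(C)$ contains infinitely many curves contracted by $q$. Its image is therefore a curve, namely $C'=q(m_x)$. Hence $q(m_{x'})=C'$ for every $x'\in C$.

Pull $\P(N)$ back to the normalization $\P^1$ of $C'$. We get a Hirzebruch surface. Since $\iota$ is injective, the curves $m_{x'}$ give infinitely many pairwise disjoint irreducible curves on it, each dominating the base. This forces the surface to be $\P^1\times\P^1$ and the curves to be constant sections. So $m_x$ is the normalization of $C'$, we have $q^*N|_{m_x}\cong\O(d)^{\oplus2}$ for some $d$, and the subbundle $\O_E(E)|_{m_x}$ has degree $d$. Thus $d=-1$, and $c=0$ by (3.3.4).

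(2) Let $m=m_x$ with $\tau_x$ not constant. The bundle $q^*T_S|_m$ is a quotient of $\O(2)\oplus\O^{\oplus(n-2)}$, so its $n-2$ summands have nonnegative degree. The number of trivial summands is the dimension of the space of sections of its dual. These sections are the linear forms on $T_xR$ that vanish on the image of $\tau_x$. So there are at most $n-4$ trivial summands, and at least two positive ones. The total degree is $2+c$, so every summand has degree at most $1+c$.

By (3.3.1) and (3.3.4), $q^*N|_m$ is an extension of line bundles of negative degree. Hence $q^*T_Y|_m$ is filtered by line bundles of degree at most $1+c$, and $\Sym^kq^*N|_m$ by line bundles of degree at most $0$. The degree of $\det q^*N|_m$ is $-2-c$. So the tensor product is filtered by line bundles of negative degree, and it has no nonzero section. \done

\section{Isomorphism of Deformation Spaces}

\subsection{The main theorem}

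\head{Theorem 4.1.1}{\it Let $\phi:X\dashrightarrow Y$ be a $K$-equivalence of smooth complex projective varieties which is simple in codimension two.
\begin{enumerate}
\item $\Def_X=\Def_Y$ as subfunctors of $\Def_U$. In other words, for every deformation $\X$ of $X$ over a local Artinian algebra, $\X|_U$ extends uniquely to a deformation of $Y$.
\item The Kuranishi spaces of $X$ and $Y$ are isomorphic as germs of complex spaces.
\item If no codimension two component is involutive, then $\Def_X=\Def_U=\Def_Y$.
\end{enumerate}}

The two kinds of components are treated by different arguments. Across an involutive component we construct the extension from $\X$. Across the remaining components we show that there is no room for an obstruction.

\subsection{Extension across involutive components}

\head{Proposition 4.2.1}{\it Let $S$ be an involutive component of $Z_Y$, and let $\X$ be a deformation of $X$ over $A$. Then $\X|_U$ extends across the generic point of $S$.}

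\head{Proof}Apply Section 3 to $\phi^{-1}$. We get an affine open set $V\subset Y$ meeting $S$, the blow-up $\widetilde V\to V$ of $S\cap V=Z_Y\cap V$, and a morphism $p:\widetilde V\to X$. By (3.3.2) and Proposition 3.3.2(1), the cokernel of $dp$ is a line bundle on the exceptional divisor, of degree $-1$ on its fibers over $S\cap V$. The base is affine, so this line bundle has no cohomology. Hence
$$dp:H^i(\widetilde V,T_{\widetilde V})\longrightarrow H^i(\widetilde V,p^*T_X) \leqno(4.2.1)$$
is an isomorphism for all $i$.

We claim that $p$ lifts to a morphism $\widetilde\V\to\X$ from some deformation $\widetilde\V$ of $\widetilde V$ over $A$. We follow Horikawa \cite{Ho} and use induction on the length of $A$. Let $A\to A'$ have one-dimensional kernel, let $\X'$ be the reduction of $\X$, and suppose $\widetilde\V'\to\X'$ has been constructed.

The obstruction to lifting $\widetilde\V'$ lies in $H^2(T_{\widetilde V})$. Its image under $dp$ is the pull-back of the obstruction to lifting $\X'$, which is zero. So by (4.2.1) a lifting $\widetilde\V$ exists. The obstruction to lifting the morphism then lies in $H^1(p^*T_X)$. Changing $\widetilde\V$ by a class $\theta\in H^1(T_{\widetilde V})$ changes this obstruction by $dp(\theta)$, up to sign. So by (4.2.1) it can be made zero, and the claim follows.

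Since $H^i(\widetilde V,\O)=0$ for $i>0$, the algebra $H^0(\O_{\widetilde\V})$ is flat over $A$ and reduces to $H^0(\O_V)$ (cf.\ \cite{Wa}). Its spectrum $\V$ is a deformation of $V$. Over $V\cap U$, the morphisms $\widetilde\V\to\V$ and $\widetilde\V\to\X$ are deformations of the identity, so they are isomorphisms there. Hence $\V$ extends $\X|_{V\cap U}$. \done

\subsection{Proof of the main theorem}

\head{Proposition 4.3.1}{\it Let $o$ be a global section of $\H^2_{Z_Y}(T_Y)$ whose support contains no involutive component. Then $o=0$.}

\head{Proof}Suppose $o\ne0$, and let $B$ be its support. By Lemma 2.4(2), $B$ is a union of codimension two components of $Z_Y$, and $o$ is a section of $\H^2_B(T_Y)$.

Choose a component $S$ of $B$ for which $\nu=\nu(S)$ is {\it smallest}. Then $B\subset\Sigma_\nu$. Let $Y^*$ be obtained from $Y$ by removing the other components of $B$ and the singular locus of $S$, and put $S^*=S\cap Y^*$. By Lemma 3.2.1, every complete curve $q(m_x)$ lies in $S^*$.

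Let $I$ be the ideal of $S^*$ in $Y^*$. On $Y^*$, the sheaf $\H^2_B(T_Y)$ is the increasing union of the sheaves ${\cal E}xt^2(\O/I^{k+1},T_Y)$ for $k\ge0$. The successive quotients are
$${\cal E}xt^2(I^k/I^{k+1},T_Y)=T_Y\otimes\det N\otimes\Sym^kN.$$
Take the first stage $k$ that contains $o|_{Y^*}$. The image of $o$ in the $k$-th quotient is a nonzero section of this vector bundle on $S^*$. But $S$ is not involutive. By Proposition 3.3.2(2), the section vanishes on $q(m_x)$ for general $x$. These curves cover a dense subset of $S^*$, a contradiction. \done

\noindent{\bf Proof of Theorem 4.1.1:} Let $\X$ be a deformation of $X$ over $A$, and put $\U=\X|_U$. We show that $\U$ extends to $Y$, by induction on the length of $A$. The case $A=\C$ is trivial. Otherwise choose $A\to A'$ with one-dimensional kernel. The reduction of $\U$ to $A'$ extends by induction, so Lemma 2.4(1) gives an obstruction $o$. By Proposition 4.2.1, the support of $o$ contains no involutive component. By Proposition 4.3.1, $o=0$. So $\U$ extends, and the extension is unique by (2.1). Thus $\Def_X\subset\Def_Y$. Exchanging $X$ and $Y$ proves (1).

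By GAGA, the completed local ring of the Kuranishi space of $X$ is a hull of $\Def_X$, and likewise for $Y$. Hulls are unique up to isomorphism. By Artin's theorem \cite{A}, two germs of complex spaces with isomorphic completed local rings are isomorphic. This proves (2).

In the situation of (3), Proposition 4.3.1 gives $H^0(Y,\H^2_{Z_Y}(T_Y))=0$. So the induction above applies to every deformation of $U$. \done

\section{Examples}

The hypothesis is usually easy to check, because it involves only finitely many generic points.

\head{Example 5.1--The Atiyah flop}Let $n=3$ and let $S\cong\P^1$ have normal bundle $\O(-1)^{\oplus2}$. Its flop has $E=\P^1\times\P^1$, so $S$ is involutive. The bundle $T_Y|_S\otimes\det N\cong\O\oplus\O(-3)^{\oplus2}$ has a nonzero section, which corresponds locally to smoothing the node. So Proposition 4.3.1 fails for involutive components, and Proposition 4.2.1 is needed.

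\head{Example 5.2--Flag manifolds of rank two}Consider a simple $K$-equivalence whose exceptional divisor is a bundle of flag manifolds of a semisimple group of rank two, with the two rulings given by the two simple roots. Then $L$ is the relative tangent bundle of one ruling, and $-c$ is an off-diagonal entry of the Cartan matrix. Type $A_1\times A_1$ gives families of Atiyah flops. Types $A_2$, $C_2$ and $G_2$ give the flops of Mukai, Abuaf and Ueda (see \cite{Kan}). In these three cases $c>0$, so the centers are not involutive, by Proposition 3.3.2(1). Hence every infinitesimal deformation of $U$ extends to both $X$ and $Y$, although the complement of $U$ has codimension only two.

\head{Example 5.3--Determinantal flops}Let $\sigma$ be a map between vector bundles of equal rank on a projective manifold. Assume that $\sigma$ is transverse to the rank strata and that $\{\det\sigma=0\}$ is irreducible. Let $X$ and $Y$ be the varieties of lines in $\ker\sigma$ and in $\ker\sigma^*$. They are small resolutions of this hypersurface, so they are $K$-equivalent.

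For $k\ge2$, the locus of corank $k$ has preimage of codimension $k^2-k$ in each of them. So only $k=2$ contributes in codimension two, and there the map is a family of Atiyah flops. Theorem 4.1.1 applies. If corank three occurs, the exceptional loci are singular and the $K$-equivalence is not simple.

\section{Some Further Remarks}

Theorem 4.1.1(2) passes at once to composites of $K$-equivalences that are simple in codimension two. Lemmas 2.2 and 2.4 hold for every $K$-equivalence. So the general conjecture would follow from the vanishing of the obstruction $o$ at the generic points of the codimension two components.

Our argument does not give this vanishing when $\phi$ has infinitely near base points over the generic point of $R$. In that case Lemma 3.1.1 is not available at every point of $m_x$. The normal bundle of $S$ may then have a summand of nonnegative degree, as happens for threefold flops of curves with normal bundle $\O\oplus\O(-2)$ or $\O(1)\oplus\O(-3)$. In dimension three, Koll\'ar and Mori \cite{KM} treat such flops through the structure of terminal singularities. It would be interesting to find a replacement for that argument which, like the one given here, uses only the general fibers of the graph.

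\end{document}
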